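\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\ideal}[1]{{\langle#1\rangle}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Logarithmic comparison and quasihomogeneity]{Logarithmic comparison and quasihomogeneity of isolated singularities: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An isolated hypersurface singularity that satisfies the logarithmic comparison theorem is quasihomogeneous.
Schulze proved this under hypotheses on the Gauss--Manin system, and Bath and Saito removed the hypotheses by means of $\calD$-modules.
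We deduce the unconditional statement from linear algebra and the exactness of the Koszul complex.
For a nonquasihomogeneous singularity, a dimension count yields a form with a double pole that obstructs the comparison.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Grothendieck \cite{Gro66}, the cohomology of the complement of a hypersurface $D$ in a complex manifold is computed by the complex $\Omega^\bullet(*D)$ of meromorphic forms with poles along $D$.
The forms $\omega$ such that both $\omega$ and $d\omega$ have at most a simple pole make up K.~Saito's logarithmic subcomplex \cite{Sai80}.
The logarithmic comparison theorem for $D$ is the assertion that
\begin{equation}\label{lct}
\Omega^\bullet(\log D)\into\Omega^\bullet(*D)
\end{equation}
is a quasi-isomorphism.
It is true for locally quasihomogeneous free divisors \cite{CNM96}.
A plane curve satisfies it exactly when all its singularities are quasihomogeneous \cite{CMNC02}.

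This note deals with isolated singularities of any dimension $n\ge1$.
We work with germs and stalks at the origin and set
\begin{gather}\label{setup}
\calO:=\CC\{x_0,\dots,x_n\}\supseteq\mm:=\ideal{x_0,\dots,x_n},\quad dx:=dx_0\wedge\dots\wedge dx_n,\\
\nonumber D=\{f=0\}\subseteq(\CC^{n+1},0),\quad J_f:=\ideal{\del_0f,\dots,\del_nf},
\end{gather}
where $f\in\mm^2$ has an isolated critical point and $\del_i:=\del/\del x_i$.
One calls $D$ quasihomogeneous if, in some coordinates, it is defined by a weighted homogeneous polynomial with positive weights.
For such a polynomial $f$, of degree $r$ for the weights $w_j$, Holland and Mond \cite{HM98} showed that the logarithmic comparison theorem is equivalent to the vanishing of $\calO/J_f$ in the degrees $ir-\sum_jw_j$, $1\le i\le n-1$.

The remaining singularities were studied by Schulze \cite[Thm.~2]{Sch10} through their Gauss--Manin system.
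The following notation serves only to quote his result.
Let $-1<\alpha_1\le\alpha_2\le\cdots$ be the spectrum of $f$, let $C^0$ be the generalized kernel of $t\del_t$ on the Gauss--Manin system, and let $[\omega]_0\in C^0$ be the corresponding component of the class of a top form $\omega$.
Let $H_0\subseteq C^0$ be the piece $\gr_V^0$ of the Brieskorn lattice, and $N$ the logarithm of the unipotent part of the monodromy.

\begin{thm}[Schulze]\label{schulze}
Suppose that $D$ as in \eqref{setup} satisfies the logarithmic comparison theorem and one of the following:
\begin{enumerate}
\item[(a)] the monodromy has no eigenvalue $1$;
\item[(b)] $\alpha_1>0$;
\item[(c)] $\alpha_1<0$, and there is a unit $u$ with $[udx]_0\in H_0+N(C^0)$;
\item[(d)] $\alpha_1<0=\alpha_2$, and $[dx]_0\in H_0+N(C^0)$.
\end{enumerate}
Then $D$ is quasihomogeneous.
\end{thm}

Bath and M.~Saito \cite[Cor.~1]{BS22} found that the conditions (a)--(d) are superfluous.
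They upgrade \eqref{lct} to a quasi-isomorphism of the associated complexes of $\calD$-modules and infer that the annihilator of $1/f$ is generated by operators of order one.
They conclude by Torrelli's characterization of the isolated singularities with this property (see the survey \cite{Tor05}).

Our purpose is to give a short proof of their statement, and with it of Theorem~\ref{schulze}.
The proof also shows in which degree the comparison fails.

\begin{thm}\label{main}
If $D$ as in \eqref{setup} is not quasihomogeneous, then
\[
H^n\bigl(\Omega^\bullet(*D)/\Omega^\bullet(\log D)\bigr)\ne0.
\]
In particular, every isolated hypersurface singularity that satisfies the logarithmic comparison theorem is quasihomogeneous.
\end{thm}

Quasihomogeneity enters, as usual, through K.~Saito's criterion \cite{Sai71}:
\begin{equation}\label{saito}
D\text{ is quasihomogeneous}\iff f\in J_f.
\end{equation}
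Apart from this we quote two textbook facts, \eqref{milnor} and \eqref{koszul} below.
We use no Gauss--Manin system, Hodge theory or $\calD$-modules, nor Grothendieck's theorem.

We share a starting point with \cite{Sch10}: if $f\notin J_f$, then logarithmic vector fields have traceless linear part.
There it serves to show that $udx/f$ has a nonzero logarithmic cohomology class for each unit $u$, and (a)--(d) are needed to make one of these forms exact in $\Omega^\bullet(*D)$.
The new step here is to use the trace condition in a dimension count.
It says that a certain linear map between two spaces of the same finite dimension is not onto.
That map therefore has a kernel, and an element of the kernel gives the class in Theorem~\ref{main}.

\begin{exa}
The cusp $f=xyz+x^4+y^4+z^4$ has Milnor number $11$, Tjurina number $10$, and $\alpha_1=0$.
So it is not quasihomogeneous, and it meets none of the conditions (a)--(d).
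By Theorem~\ref{main}, the logarithmic comparison theorem fails for it.
\end{exa}

Section~\ref{fields} contains a direct proof of the trace condition, followed by the dimension count.
In Section~\ref{poles} we construct the class and show that it is nonzero.

\section{Logarithmic vector fields}\label{fields}

Let $D$ and $f$ be as in \eqref{setup}.
We write $\Der$ for the module of germs of holomorphic vector fields and $\Omega^p$ for that of holomorphic $p$-forms, with $\Omega^{-1}=0$.
The divergence of $\delta=\sum_ih_i\del_i$ is $\dv\delta:=\sum_i\del_ih_i$.
Contraction with $\delta$ satisfies
\begin{equation}\label{cartan}
d(\iota_\delta dx)=\dv(\delta)\,dx,\qquad dg\wedge\iota_\delta dx=\delta(g)\,dx\quad(g\in\calO).
\end{equation}
If $\delta$ vanishes at the origin, then $(\dv\delta)(0)$ is the trace of $\delta$ on $\mm/\mm^2$.

Let $g=uf$, with $u$ a unit, be any equation of $D$.
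Recall that the Milnor number $\mu=\dim_\CC\calO/J_g$ does not depend on $u$.
(It is the local degree of the gradient \cite[\S5]{AGV85}, and $dg=u(0)df+o(\|df\|)$ by the {\L}ojasiewicz gradient inequality.)
As $\calO/J_g$ has length $\mu$,
\begin{equation}\label{milnor}
\mm^\mu\subseteq J_g.
\end{equation}
The partial derivatives of $g$ form a regular sequence, so their Koszul complex is exact below the top degree:
\begin{equation}\label{koszul}
\omega\in\Omega^p,\quad p\le n,\quad dg\wedge\omega=0\quad\Longrightarrow\quad\omega\in dg\wedge\Omega^{p-1}.
\end{equation}

The trace condition goes back to Granger and Schulze \cite[\S3]{GS06}; see also \cite[Prop.~5]{Sch10}.
We keep their idea of applying \eqref{koszul} to a semisimple part.
In place of their formal structure theorem and the splitting lemma, we use the Jordan decomposition on a single finite dimensional algebra.

\begin{prp}\label{trace}
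If $\delta\in\Der$ and $\delta(f)\in\mm f$, then $\dv\delta\in\mm$.
\end{prp}

\begin{proof}
The flow of $\delta$ preserves $D$ and hence fixes its only singular point.
So $\delta(\mm)\subseteq\mm$, and $\delta$ acts on the algebra $R:=\calO/\mm^{\mu+2}$.
Its generalized eigenspaces satisfy $R_\lambda R_{\lambda'}\subseteq R_{\lambda+\lambda'}$ by the Leibniz rule.
Its semisimple part, which is multiplication by $\lambda$ on $R_\lambda$, is therefore a derivation of $R$.
Lifting the values of this derivation on the $x_i$ to elements $s_i\in\mm$, we obtain a vector field $\sigma=\sum_is_i\del_i$ that induces it.
Since $\sigma$ and $\delta$ have the same trace on $\mm/\mm^2$, it suffices to show that $(\dv\sigma)(0)=0$.

Up to a constant factor, the characteristic polynomial of $\delta$ on $R$ is $t^eq(t)$ with $q(0)=1$.
Put $g:=q(\delta)(f)$.
We have $\delta^j(f)\in\mm f$ for all $j\ge1$, so $g\in(1+\mm)f$ is an equation of $D$.
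Its class in $R$ is killed by $\delta^e$, so it lies in $R_0$.
With \eqref{milnor}, this gives
\[
\sigma(g)\in\mm^{\mu+2}\subseteq\mm^2J_g.
\]
Changing the $s_i$ by elements of $\mm^2$, which does not affect $(\dv\sigma)(0)$, we can thus arrange that $\sigma(g)=0$.
Then \eqref{cartan} and \eqref{koszul} give $\iota_\sigma dx=dg\wedge\gamma$ for some $\gamma\in\Omega^{n-1}$.
Hence $\dv(\sigma)\,dx=-dg\wedge d\gamma$, and this vanishes at the origin because $g\in\mm^2$.
\end{proof}

We come to the dimension count.

\begin{cor}\label{count}
If $f\notin J_f$, then there are $\delta\in\Der$ and $a\in\calO$ such that
\[
\delta(f)=af,\qquad a\notin J_f,\qquad\dv\delta-2a\in J_f+\ideal{f}.
\]
\end{cor}

\begin{proof}
Multiplication by $f$ on $\calO/J_f$ has a cokernel of dimension $\tau:=\dim_\CC\calO/(J_f+\ideal{f})$, and hence a kernel of dimension $\tau$.
Let $a_1,\dots,a_\tau\in\calO$ represent a basis of the kernel, and choose $\delta_i\in\Der$ with $\delta_i(f)=a_if$.
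No $a_i$ is a unit, since $f\notin J_f$.
By Proposition~\ref{trace}, the $\tau$ functions $\dv\delta_i-2a_i$ lie in $\mm$.
But $\mm/(J_f+\ideal{f})$ has dimension $\tau-1$.
So there are $c_i\in\CC$, not all zero, with
\[
\sum_ic_i(\dv\delta_i-2a_i)\in J_f+\ideal{f}.
\]
Take $\delta:=\sum_ic_i\delta_i$ and $a:=\sum_ic_ia_i$.
\end{proof}

\section{Forms with a double pole}\label{poles}

We first describe the exact $n$-forms with at most a double pole.
The argument is the classical reduction of pole order of Griffiths \cite{Gri69}; for pole order filtrations in the local setting, see \cite{Dim91,Kar91}.

\begin{prp}\label{reduce}
If $\beta\in\Omega^{n-1}(*D)$ and $f^2d\beta\in\Omega^n$, then $d\beta=d(\gamma/f)$ for some $\gamma\in\Omega^{n-1}$.
\end{prp}

\begin{proof}
Write $d\beta=d(\gamma/f^k)$ with $\gamma\in\Omega^{n-1}$ and $k\ge1$ minimal, and suppose that $k\ge2$.
Then
\[
f\,d\gamma-k\,df\wedge\gamma=f^{k+1}d\beta\in f\Omega^n,
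\]
so $df\wedge\gamma=f\omega$ with $\omega\in\Omega^n$.
This forces $df\wedge\omega=0$, and \eqref{koszul} gives $\omega=df\wedge\gamma_1$ with $\gamma_1\in\Omega^{n-1}$.
Now $df\wedge(\gamma-f\gamma_1)=0$, and \eqref{koszul} gives $\gamma=f\gamma_1+df\wedge\gamma_2$ with $\gamma_2\in\Omega^{n-2}$.
Therefore
\[
\frac{\gamma}{f^k}+\frac1{k-1}\,d\Bigl(\frac{\gamma_2}{f^{k-1}}\Bigr)=\frac{1}{f^{k-1}}\Bigl(\gamma_1+\frac{d\gamma_2}{k-1}\Bigr)
\]
is a primitive of $d\beta$, contrary to the minimality of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{saito}, we have $f\notin J_f$.
Take $\delta$ and $a$ from Corollary~\ref{count} and write $\dv\delta-2a=\xi(f)+bf$ with $\xi\in\Der$ and $b\in\calO$.
Consider
\[
\eta:=\frac{\iota_\delta dx}{f^2}+\frac{\iota_\xi dx}{f}\in\Omega^n(*D).
\]
By \eqref{cartan},
\[
d\eta=\Bigl(\frac{\dv\delta-2a-\xi(f)}{f^2}+\frac{\dv\xi}{f}\Bigr)dx=(b+\dv\xi)\frac{dx}{f}\in\Omega^{n+1}(\log D).
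\]
So $\eta$ is a cocycle of $\Omega^\bullet(*D)/\Omega^\bullet(\log D)$.

Suppose that it is a coboundary.
As logarithmic forms have at most a simple pole, we can then write $\eta=\omega/f+d\beta$ with $\omega\in\Omega^n$ and $\beta\in\Omega^{n-1}(*D)$.
Here $f^2d\beta$ is holomorphic, so Proposition~\ref{reduce} gives $\eta=\omega/f+d(\gamma/f)$ with $\gamma\in\Omega^{n-1}$.
Computing $f\,df\wedge\eta$ from the definition of $\eta$ and from this expression, we find
\[
(a+\xi(f))\,dx=f\,df\wedge\eta=df\wedge(\omega+d\gamma)\in J_f\,dx.
\]
This contradicts $a\notin J_f$.

Thus the class of $\eta$ is nonzero.
The cokernel of \eqref{lct} is then not acyclic, and \eqref{lct} is not a quasi-isomorphism.
This proves Theorem~\ref{main}, and hence Theorem~\ref{schulze} in all four cases.
\end{proof}

\end{document}
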